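\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specl}{Spec_{\ell}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\es}{\varnothing}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gf}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\jzs}{$(\vee,0)$-semi\-lat\-tice}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
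\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Spectra of non-commutative $\ell$-groups]{Spectral spaces of non-commutative lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{spectrum} of an $\ell$-group is the space of its irreducible $\ell$-ideals. In the Abelian case it is the usual $\ell$-spectrum, and the spaces that occur have a simple description up to weight~$\aleph_1$, which fails from~$\aleph_2$ on. We show that without commutativity, Hochster's theorem on spectra of rings has a full counterpart.

\begin{thm}
Every spectral space, of whatever cardinality, is homeomorphic to the spectrum of a normal-valued $\ell$-group.
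\end{thm}

In other words, every bounded distributive lattice is the lattice of principal $\ell$-ideals of an $\ell$-group. For distributive \emph{semilattices}, the corresponding statement was known to be true in size~$\aleph_0$ and false in size~$\aleph_2$. We settle the remaining case with a counterexample of size~$\aleph_1$. Finally, we prove that no algorithm decides whether a basic open set of prime $\ell$-ideals of the free $\ell$-group on two generators is empty. Thus the equational theory of totally ordered groups, in the language of $\ell$-groups, is undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

An \emph{$\ell$-group} is a group with a lattice order that is preserved by left and right multiplication. It is an \emph{o-group} if the order is total. The kernels of the homomorphisms defined on an $\ell$-group~$G$ are its \emph{$\ell$-ideals}. They form a distributive algebraic lattice~$\Id G$, whose compact elements are the principal $\ell$-ideals~$\seq{g}$. These in turn form a distributive \jzs~$\Idc G$.

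Call a proper $\ell$-ideal~$P$ \emph{irreducible} if $I\cap J\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$, for all $I,J\in\Id G$. The \emph{spectrum}~$\Spec G$ is the set of irreducible $\ell$-ideals, with the basic open sets $\setm{P}{g\notin P}$. It contains the \emph{$\ell$-spectrum}~$\Specl G$, which consists of the \emph{prime} $\ell$-ideals, those proper~$P$ for which~$G/P$ is an o-group. The two spaces coincide if~$G$ is Abelian, and more generally if~$G$ is \emph{representable}, that is, a subdirect product of o-groups. In general it is~$\Spec G$ that carries the ideal theory of~$G$, since its lattice of open sets is isomorphic to~$\Id G$.

A space is \emph{spectral} if it is compact and sober and its compact open sets form a basis closed under finite intersections. Hochster~\cite{Hoch} proved that every spectral space is the spectrum of a commutative ring. The search for a theorem of this kind for $\ell$-groups has concentrated on the Abelian case, where the spectrum is always completely normal. Wehrung~\cite{MV1} proved that complete normality is the only restriction on a second countable spectral space. An example of Delzell and Madden~\cite{DM} shows that more is needed in weight~$\aleph_1$, and Plo\v{s}\v{c}ica and Wehrung~\cite{PW} proved that one further condition, ``countably based differences'', then suffices. New obstructions appear at~$\aleph_2$~\cite{Ceva}, and no logic~$\mathscr{L}_{\infty\gl}$ defines the lattices~$\Idc G$ with~$G$ Abelian~\cite{NonElt}.

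For arbitrary $\ell$-groups, the best results known to us are those of R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung~\cite{RTW}: every countable distributive \jzs\ has the form~$\Idc G$, and some distributive \jzs\ of size~$\aleph_2$ does not. Our main theorem removes every restriction, on size as well as on shape, for spectral spaces.

\begin{main}\label{T:A}
Every bounded distributive lattice is isomorphic to~$\Idc G$ for some normal-valued $\ell$-group~$G$. Equivalently, every spectral space is homeomorphic to the spectrum of a normal-valued $\ell$-group.
\end{main}

The case of semilattices of size~$\aleph_1$ was left open in~\cite{RTW}, and the question is raised again in \cite[\S~11.2]{MV1}. All such distributive semilattices are representable by congruences of lattices (Huhn~\cite{Huhn}), by ideals of regular rings (Wehrung~\cite{WReg}), and by normal subgroups of groups~\cite{RTW}. We show that $\ell$-groups behave differently.

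\begin{main}\label{T:B}
There is a bounded distributive \jzs\ of cardinality~$\aleph_1$ that is not isomorphic to~$\Idc G$ for any $\ell$-group~$G$.
\end{main}

So the countability bound of~\cite{RTW} is optimal, and the existence of meets cannot be dropped from Theorem~\ref{T:A} in any uncountable size.

The method of~\cite{MV1} rests on an explicit description, by polyhedral cones, of the $\ell$-spectrum of a free Abelian $\ell$-group. Our last theorem says that the $\ell$-spectrum of a non-commutative free $\ell$-group has no such effective description.

\begin{main}\label{T:C}
Let~$F$ be the free $\ell$-group on two generators. No algorithm decides, given a term for an element~$g$ of~$F$, whether $\setm{P\in\Specl F}{g\notin P}$ is empty. Equivalently, the free representable $\ell$-group on two generators has an unsolvable word problem.
\end{main}

Holland and McCleary~\cite{HM79} solved the word problem for free $\ell$-groups in 1979. The same problem for free representable $\ell$-groups is recorded as open by Colacito and Metcalfe~\cite{CMet}, and we know of no earlier solution. Our proof is a reduction to a theorem of Bludov and Glass~\cite{BG}.

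For background on $\ell$-groups we refer to Bigard, Keimel, and Wolfenstein~\cite{BKW} and to Glass~\cite{Glass}; for spectra of free $\ell$-groups, to Colacito and Marra~\cite{CMar}; and for lattices, to Gr\"atzer~\cite{LTF}. Our $\ell$-groups are written multiplicatively and act on the left. We write $G^+=\setm{g\in G}{g\geq1}$ and $|g|=g\vee g^{-1}$.

\section{Strategy of the proof}\label{S:Strategy}

\subsection{Reduction to semilattices}
A \jzs\ is \emph{distributive} if $c\leq a_1\vee a_2$ implies that $c=c_1\vee c_2$ for some $c_1\leq a_1$ and $c_2\leq a_2$. Under Stone duality (see \cite[\S~II.5]{LTF}), these semilattices correspond to the sober spaces with a basis of compact open sets, and bounded distributive lattices correspond to spectral spaces. The space dual to~$\Idc G$ is~$\Spec G$. The two forms of Theorem~\ref{T:A} are therefore equivalent, and we shall prove the first.

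\subsection{Facts about $\ell$-groups}
The automorphisms of a chain~$\Omega$, ordered pointwise, form an $\ell$-group~$\Aut\Omega$. We use the following standard facts~\cite{BKW,Glass}.
\begin{itemize}
\item[(F1)] Every $\ell$-group embeds into some~$\Aut\Omega$ (Holland~\cite{Holland}).
\item[(F2)] In an $\ell$-group, the sublattice generated by a subgroup is a subgroup.
\item[(F3)] We have $g\in\seq{k}$ iff~$|g|$ lies below a product of conjugates of~$|k|$. The join of two $\ell$-ideals is their product.
\item[(F4)] An $\ell$-group~$G$ is normal-valued iff $gk\leq k^2g^2$ for all $g,k\in G^+$ (Wolfenstein).
\end{itemize}

\subsection{Questions and answers}
View the given lattice~$D$ as a lattice of subsets of a set~$X$. For $x\in X$, every pair $(t_0,t_1)\in D\times D$ asks a question: which of~$t_0$ and~$t_1$ contains~$x$? We ask each question once at each \emph{level} $\gl\in\QQ$, and we consider the systems of answers that are truthful whenever this is possible (Section~\ref{S:Cond}).

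A generator of our $\ell$-group reads finitely many answers. If they are as prescribed, it acts below all the levels it has read. It either rearranges the lower levels, or it changes one answer, provided that the answers it has read guarantee that both choices are truthful. Since higher levels dominate lower ones, these moves preserve suitable total orders (Sections~\ref{S:Levels} and~\ref{S:Triang}).

For each element~$g$ of the resulting $\ell$-group, the set~$\nu(g)$ of all~$x$ over which~$g$ acts nontrivially belongs to~$D$. The heart of the proof, in Section~\ref{S:Small}, is that the two kinds of moves suffice to deduce $g\in\seq{k}$ from $\nu(g)\subseteq\nu(k)$. All generators are defined at once and no amalgamation is performed, which is why the size of~$D$ plays no role.

The group that rearranges the levels is a variant of Chehata's simple o-group~\cite{Chehata}. The triangular action is in the spirit of the generalized wreath products of Holland and McCleary~\cite{HM69}.

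Theorems~\ref{T:B} and~\ref{T:C} are proved in Sections~\ref{S:Aleph1} and~\ref{S:Free}, which can be read independently of this construction.

\section{An ordered group with densely many levels}\label{S:Levels}

Let~$H$ be the group of all increasing bijections of~$\QQ$ that are piecewise affine with finitely many breakpoints, all rational, and that agree with the identity on some ray $[\gl,\infty)$. We shall often use that every increasing bijection between two finite subsets of~$\QQ$ extends to a member of~$H$.

Fix a set~$T$ and a total group order on the free Abelian group~$\ZZ^{(T)}$ with basis~$T$. Let~$L$ be the group of all pairs $(f,h)$, where $f\colon\QQ\to\ZZ^{(T)}$ has finite support and $h\in H$, with the product
\[
(f,h)(f',h')=(f+f'\circ h^{-1},\,hh')\,.
\]
We identify $h\in H$ with $(0,h)$. For $\gl\in\QQ$, consider the subgroups
\begin{align*}
L_\gl&=\setm{(f,h)}{f=0\text{ on }(\gl,\infty)\text{ and }h\text{ is the identity on }[\gl,\infty)}\,,\\
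L_\gl^-&=\textstyle\bigcup_{\mu<\gl}L_\mu\,.
\end{align*}
For $(f,h)\in L_\gl$, put $c_\gl(f,h)=(f(\gl),\log s)$, where~$s$ is the slope of~$h$ immediately to the left of~$\gl$. Then~$c_\gl$ is a homomorphism from~$L_\gl$ to the lexicographically ordered Abelian group $\ZZ^{(T)}\times\RR$, and its kernel is~$L_\gl^-$.

Every $\gamma=(f,h)\neq1$ lies in $L_\gl\setminus L_\gl^-$ for exactly one~$\gl$, namely the largest rational that is in the support of~$f$ or is a breakpoint of~$h$. We call it the \emph{level} of~$\gamma$ and denote it by~$\lev\gamma$. We put $\lev1=-\infty$.

\begin{lemma}\label{L:L}
Declare $\gamma\neq1$ positive if $c_{\lev\gamma}(\gamma)>0$. This makes~$L$ an o-group, with the following properties.
\begin{enumerater}
\item If $\lev\gamma<\lev\delta$ and $\delta>1$, then $\gamma<\delta$. In particular, all the subgroups~$L_\gl$ and~$L_\gl^-$ are convex.
\item If $\gamma=(f,h)$, then $\gamma L_\gl\gamma^{-1}=L_{h(\gl)}$ and $\gamma L_\gl^-\gamma^{-1}=L_{h(\gl)}^-$.
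\end{enumerater}
\end{lemma}

\begin{proof}
For $\gamma\neq1$, exactly one of~$\gamma$ and~$\gamma^{-1}$ is positive. If~$\gamma$ and~$\delta$ are positive and~$\gl$ is the larger of their levels, then $c_\gl(\gamma\delta)=c_\gl(\gamma)+c_\gl(\delta)>0$, so~$\gamma\delta$ is positive.

Conjugation by $k\in H$ sends $(f,h)$ to $(f\circ k^{-1},khk^{-1})$. It therefore maps~$L_\gl$ onto~$L_{k(\gl)}$ and carries~$c_\gl$ to~$c_{k(\gl)}$. Conjugation by $(f',1)$ sends $(f,h)$ to $(f+f'-f'\circ h^{-1},h)$. If $(f,h)\in L_\gl$, then $f'-f'\circ h^{-1}$ vanishes on $[\gl,\infty)$, so this conjugation preserves~$L_\gl$ and~$c_\gl$. Hence~$L$ is an o-group and~(2) holds. In~(1), with $\gl=\lev\delta$, we have $c_\gl(\delta\gamma^{-1})=c_\gl(\delta)>0$.
\end{proof}

A \emph{position} is a pair $j=(\gl,t)\in\QQ\times T$, and~$\gl$ is its level. The group~$L$ acts on $\set{0,1}^{\QQ\times T}$ by
\[
\bigl((f,h)p\bigr)(\gl,t)\equiv p(h^{-1}(\gl),t)+f(\gl)_t\pmod2\,,
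\]
where $f(\gl)_t$ is the coefficient of~$t$ in~$f(\gl)$. Elements of~$L_\gl$ do not affect the values at positions of level greater than~$\gl$.

For $j=(\gl,t)$, let $\gf_j=(f,1)$, where $f(\gl)=t$ and~$f$ vanishes elsewhere. This element has level~$\gl$, it changes the value at~$j$ and no other value, and it commutes with every $h\in H$ that fixes~$\gl$.

\section{Admissible conditions}\label{S:Cond}

In Sections~\ref{S:Cond}--\ref{S:Small}, we fix a set~$X$ and a family~$D$ of subsets of~$X$ that contains~$\es$ and~$X$ and is closed under binary unions and intersections. We take $T=D\times D$ and write its elements as $t=(t_0,t_1)$.

Let~$E$ be the set of all $(x,p)\in X\times\set{0,1}^{\QQ\times T}$ such that
\begin{equation}\label{Eq:E}
x\in t_0\cup t_1\ \Longrightarrow\ x\in t_{p(\gl,t)}\,,\qquad\text{for every position }(\gl,t)\,,
\end{equation}
and let $\pi\colon E\to X$ be the projection. We let~$L$ act on pairs by $\gamma(x,p)=(x,\gamma p)$. The set~$E$ is invariant under~$H$. If $j=(\gl,t)$, $e\in E$, and $\pi(e)\in t_0\cap t_1$, then $\gf_j^{\pm1}e\in E$.

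A \emph{condition} is a function~$u$ from a finite set of positions to~$\set{0,1}$. The levels of these positions are the \emph{levels of~$u$}, and~$u$ is \emph{above~$\gl$} if they all exceed~$\gl$. We write~$u^{>\gl}$ for the restriction of~$u$ to the positions of level greater than~$\gl$, and we put
\[
[u]=\setm{(x,p)\in E}{u\subseteq p}\,,\qquad
\nm{u}=\bigcap_{(\gl,t)\in\dom u}t_{u(\gl,t)}\in D\,,
\]
where $\nm{\es}=X$. The group~$L$ acts on conditions by the same formula as on total functions. Thus~$hu$ is obtained by moving the positions of~$u$ along~$h$, and~$\gf_j^{\pm1}u$ by changing the value at~$j$ if there is one.

\begin{definition}
A condition~$u$ is \emph{admissible} if $\nm{u^{>\gl}}\subseteq t_0\cup t_1$ for every $(\gl,t)\in\dom u$. For $\gl\in\QQ$, we denote by~$\cB_\gl$ the set of all finite unions of sets~$[u]$, with~$u$ admissible and above~$\gl$.
\end{definition}

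\begin{lemma}\label{L:Adm}
Let~$u$ be an admissible condition and let $\gl\in\QQ$.
\begin{enumerater}
\item The conditions~$u^{>\gl}$ and~$hu$, for $h\in H$, are admissible, and $\nm{hu}=\nm{u}$. If~$v$ is admissible and $u\cup v$ is a function, then $u\cup v$ is admissible.
\item If $j=(\gl,t)$ and $\nm{u^{>\gl}}\subseteq t_0\cap t_1$, then~$\gf_ju$ is admissible.
\item $\pi([u])=\nm{u}$.
\item $\cB_\gl$ is a Boolean algebra of subsets of~$E$.
\end{enumerater}
\end{lemma}

\begin{proof}
Part~(1) is immediate from the definition.

(2) It suffices to check that $\nm{(\gf_ju)^{>\mu}}=\nm{u^{>\mu}}$ for all~$\mu$. For $\mu\geq\gl$ the two conditions are equal. For $\mu<\gl$ they differ at most at~$j$ and both contain~$u^{>\gl}$. Since $\nm{u^{>\gl}}\subseteq t_0\cap t_1$, the value at~$j$ has no effect on the intersection.

(3) Let $(x,p)\in[u]$. We show that $x\in t_{u(\mu,t)}$ for each $(\mu,t)\in\dom u$, by descending induction on the levels of~$u$. The induction hypothesis gives $x\in\nm{u^{>\mu}}\subseteq t_0\cup t_1$, and~\eqref{Eq:E} applies. Conversely, if $x\in\nm{u}$, then~$u$ satisfies~\eqref{Eq:E} on its domain, and at every other position some value satisfies~\eqref{Eq:E}.

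(4) We have $E=[\es]$, and~$\cB_\gl$ is closed under intersections by~(1). Let~$u$ be above~$\gl$, and list its positions $j_1,\dots,j_n$ so that their levels do not increase. Let~$u_i$ have domain $\set{j_1,\dots,j_i}$ and differ from~$u$ exactly at~$j_i$. Then $u_i^{>\mu}=u^{>\mu}$ for each level~$\mu$ of~$u_i$, so~$u_i$ is admissible. Finally, $E\setminus[u]=[u_1]\cup\dots\cup[u_n]$.
\end{proof}

\section{Triangular maps}\label{S:Triang}

For $e\in E$, let~$\Omega_e$ be the subchain $\setm{\xi\in L}{\xi e\in E}$ of~$L$. Call a map $g\colon E\to L$ \emph{regular} if, for every $e\in E$, the rule
\[
\hat g_e(\xi)=g(\xi e)\,\xi
\]
defines an automorphism of~$\Omega_e$. Since $g(e)=\hat g_e(1)$, we may identify a regular map~$g$ with the element $(\hat g_e)_{e\in E}$ of the $\ell$-group $\prod_{e\in E}\Aut\Omega_e$, whose product we denote by~$*$. The regular maps are closed under~$*$, $\vee$, and~$\wedge$. Indeed,
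\begin{equation}\label{Eq:Prod}
(g*k)(e)=g\bigl(k(e)e\bigr)\,k(e)\,,
\end{equation}
while joins and meets are computed pointwise in~$L$. In particular, regular maps are ordered pointwise.

\begin{definition}
Let~$u$ be an admissible condition. Let $\gamma\in L$ be such that~$u$ is above~$\lev\gamma$ and one of the following holds:
\begin{itemize}
\item $\gamma\in H$;
\item $\gamma=\gf_{(\gl,t)}^{\pm1}$ for a position $(\gl,t)$ with $\nm{u}\subseteq t_0\cap t_1$.
\end{itemize}
The map $\gamma_u\colon E\to L$, with value~$\gamma$ on~$[u]$ and value~$1$ elsewhere, is then called \emph{elementary}.
\end{definition}

\begin{lemma}\label{L:Reg}
If~$\gamma_u$ is elementary, then~$\gamma$ permutes~$[u]$, and~$\gamma_u$ is regular, with inverse~$(\gamma^{-1})_u$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\neq1$. Put $\mu=\lev\gamma$. If $e\in[u]$, then $\pi(e)\in\nm{u}$ by Lemma~\ref{L:Adm}(3), so $\gamma^{\pm1}e\in E$. Since~$u$ is above~$\mu$, it follows that $\gamma^{\pm1}e\in[u]$.

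Now fix any $e\in E$. The cosets~$L_\mu\xi$ cut~$\Omega_e$ into convex pieces. On each piece, the relation $\xi e\in[u]$ holds either everywhere or nowhere. In the first case~$\gamma_u$ acts on the piece as left multiplication by~$\gamma$, which is an automorphism of the piece by the previous paragraph. In the second case it acts trivially.
\end{proof}

Let~$G$ be the $\ell$-subgroup of $\prod_{e\in E}\Aut\Omega_e$ generated by the elementary maps. By~(F2), its elements are obtained from finite products of elementary maps by joins and meets. In particular, they are regular.

\begin{definition}
A map $g\colon E\to L$ is \emph{triangular} if its range is finite and the set $\setm{e\in E}{g(e)\in\delta L_\gl^-}$ belongs to~$\cB_\gl$ for all $\gl\in\QQ$ and $\delta\in L$.
\end{definition}

\begin{lemma}\label{L:Triang}
Every element of~$G$ is triangular.
\end{lemma}

\begin{proof}
The left cosets of~$L_\gl^-$ are convex, so they form a chain, and $\delta\mapsto\delta L_\gl^-$ preserves joins and meets. It follows from Lemma~\ref{L:Adm}(4) that the triangular maps are closed under~$\vee$ and~$\wedge$. The identity is triangular. So it suffices to prove that $g'=g*\gamma_u$ is triangular whenever $g\in G$ is triangular and~$\gamma_u$ is elementary, with $\gamma=(f,h)\neq1$.

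By~\eqref{Eq:Prod}, we have $g'(e)=g(\gamma e)\gamma$ for $e\in[u]$, and $g'(e)=g(e)$ otherwise. Thus~$g'$ has finite range. Put $\mu=\lev\gamma$, and fix~$\gl$ and~$\delta$.

Suppose that $\gl>\mu$. Then $\gamma\in L_\gl^-$, and for $e\in[u]$ the points~$e$ and~$\gamma e$ lie in the same members of~$\cB_\gl$. Hence $g'(e)L_\gl^-=g(e)L_\gl^-$ for all~$e$, as desired.

Suppose that $\gl\leq\mu$. Then $[u]\in\cB_\gl$, so we need only show that the set
\[
W=\setm{e\in[u]}{g(\gamma e)\gamma\in\delta L_\gl^-}
\]
belongs to~$\cB_\gl$. By Lemmas~\ref{L:L}(2) and~\ref{L:Reg},
\[
\gamma W=[u]\cap\setm{e\in E}{g(e)\in\delta\gamma^{-1}L_{h(\gl)}^-}\,.
\]
Since~$g$ is triangular and $h(\gl)\leq h(\mu)=\mu$, this is a finite union of sets~$[v]$, where~$v$ is admissible, contains~$u$, and is above~$h(\gl)$. For such a~$v$, the condition~$\gamma^{-1}v$ contains~$u$ and is above~$\gl$. It is admissible, by Lemma~\ref{L:Adm}(1) if $\gamma\in H$ and by Lemma~\ref{L:Adm}(2) otherwise. As~$\gamma$ permutes~$[u]$, we have $\gamma^{-1}[v]=[\gamma^{-1}v]$. Therefore $W\in\cB_\gl$.
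\end{proof}

For $g\in G$, we put
\[
E(g)=\setm{e\in E}{g(e)\neq1}\qquad\text{and}\qquad\nu(g)=\pi(E(g))\,.
\]

\begin{lemma}\label{L:Norm}
Each~$E(g)$ is a finite union of sets~$[u]$ with~$u$ admissible. The map~$\nu$ takes~$G$ onto~$D$, and $\setm{g\in G}{\nu(g)\subseteq a}$ is an $\ell$-ideal for every $a\in D$. In particular, $\nu(|g|)=\nu(g)$.
\end{lemma}

\begin{proof}
Choose~$\gl$ below the levels of all the values of~$g$ other than~$1$. Then $E(g)=\setm{e}{g(e)\notin L_\gl^-}\in\cB_\gl$. By Lemma~\ref{L:Adm}(3), it follows that $\nu(g)\in D$.

Given $a\in D$, let~$u$ be the condition that assigns~$0$ to the single position $(0,(a,X))$. It is admissible, and $\nu(h_u)=\nm{u}=a$ for every $h\in H\setminus\set{1}$ of negative level.

Finally, $\nu(g)\subseteq a$ holds iff~$g$ acts trivially on every~$\Omega_e$ with $\pi(e)\notin a$. These~$g$ form the kernel of a homomorphism of $\ell$-groups.
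\end{proof}

\begin{lemma}\label{L:NV}
The $\ell$-group~$G$ is normal-valued.
\end{lemma}

\begin{proof}
Let $g,k\in G^+$ and $e\in E$. We compare $g*k$ and $k*k*g*g$ at~$e$. If $g(e)=k(e)=1$, both take the value~$1$. Otherwise let~$\gl$ be the larger of the levels of~$g(e)$ and~$k(e)$. Then $c=c_\gl(g(e))+c_\gl(k(e))$ is positive.

All points of $E\cap L_\gl e$ lie in the same members of~$\cB_\gl$. By Lemma~\ref{L:Triang}, the maps~$g$ and~$k$ therefore send this set into~$L_\gl$, and $c_\gl\circ g$ and $c_\gl\circ k$ are constant on it. By~\eqref{Eq:Prod}, we get $c_\gl((g*k)(e))=c$ and $c_\gl((k*k*g*g)(e))=2c$. Thus $g*k\leq k*k*g*g$, and~(F4) applies.
\end{proof}

\section{Small conditions}\label{S:Small}

In this section~$I$ is an $\ell$-ideal of~$G$. For an admissible condition~$u$, let~$H(u)$ be the set of all $h\in H$ such that $h>1$ and~$u$ is above~$\lev h$. Every rational below the levels of~$u$ is the level of a member of~$H(u)$.

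\begin{definition}
A condition~$u$ is \emph{small} if it is admissible and $h_u\in I$ for all $h\in H(u)$.
\end{definition}

Our aim is to show that the smallness of~$u$ depends only on~$\nm{u}$. We first collect five rules.

\begin{lemma}\label{L:Rules}
Let~$u$ be an admissible condition.
\begin{enumerater}
\item If $h_u\in I$ for one $h\in H(u)$, then~$u$ is small.
\item If~$u$ is small, then so is~$ku$, for every $k\in H$.
\item If~$u$ is small, then so is every admissible $v\supseteq u$.
\item If $j\notin\dom u$ and both extensions of~$u$ to $\dom u\cup\set{j}$ are small, then~$u$ is small.
\item If~$u$ is small, $j=(\gl,t)\in\dom u$, and $\nm{u^{>\gl}}\subseteq t_0\cap t_1$, then~$\gf_ju$ is small.
\end{enumerater}
\end{lemma}

\begin{proof}
For $k\in H$, the constant map~$k_\es$ is elementary, and~\eqref{Eq:Prod} gives
\begin{equation}\label{Eq:Conj}
k_\es*h_u*(k^{-1})_\es=(khk^{-1})_{ku}\,,\qquad\text{for }h\in H(u)\,.
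\end{equation}

(1) Let $h'\in H(u)$. Choose $k\in H$ that fixes each level of~$u$ and satisfies $k(\lev h)>\lev h'$. Then $ku=u$, so $(khk^{-1})_u\in I$ by~\eqref{Eq:Conj}. By Lemma~\ref{L:L}, we have $1\leq h'_u\leq(khk^{-1})_u$, and hence $h'_u\in I$.

Part~(2) follows from~\eqref{Eq:Conj} and~(1). For~(3), note that $1\leq h_v\leq h_u$ for all $h\in H(v)$. For~(4), let~$v_0$ and~$v_1$ be the two extensions and take $h\in H(v_0)$. Then $h_u=h_{v_0}\vee h_{v_1}\in I$, and~(1) applies.

(5) Put $\gamma=\gf_j$ and $w=u^{>\gl}$. Then~$\gamma_w$ is elementary, and~$\gamma u$ is admissible by Lemma~\ref{L:Adm}(2). Take $h\in H(u)$; it fixes~$\gl$, so it commutes with~$\gamma$. We claim that
\[
\gamma_w*h_u=h_{\gamma u}*\gamma_w\,.
\]
Outside~$[w]$, both sides take the value~$1$. At $e\in[w]$, the left side takes the value $\gamma\,h_u(e)$, and the right side takes the value $h_{\gamma u}(\gamma e)\,\gamma=h_u(e)\,\gamma$. This proves the claim. Hence $h_{\gamma u}\in I$, and~(1) applies.
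\end{proof}

The next lemma deletes a lowest level whose answers already follow from the higher ones.

\begin{lemma}[Deletion Lemma]\label{L:Delete}
Let~$u$ be admissible and above~$\gl$, and let~$s$ be a condition all of whose positions have level~$\gl$. If $\nm{u}\subseteq\nm{s}$ and $u\cup s$ is small, then~$u$ is small.
\end{lemma}

\begin{proof}
We argue by induction on the size of~$s$, for all~$u$ and~$\gl$ at once. There is nothing to prove if $s=\es$. Otherwise choose $j=(\gl,t)\in\dom s$. Let~$r$ be obtained from~$s$ by removing the position~$j$, and put $\bar s=\gf_js$. Choose $k\in H$ that fixes each level of~$u$ and satisfies $k(\gl)<\gl$.

For each $(\gl,t')\in\dom s$ we have $\nm{u}\subseteq\nm{s}\subseteq t'_0\cup t'_1$. Thus every extension of~$u$ by positions of~$s$ and of~$ks$ is admissible, whatever its values. We now apply the rules of Lemma~\ref{L:Rules}.

By~(2), the condition $u\cup ks$ is small. By~(3), so is $u\cup\bar s\cup ks$. The part of the latter above~$k(\gl)$ is $u\cup\bar s$, and
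\[
\nm{u\cup\bar s}\subseteq\nm{s}\cap\nm{\bar s}\subseteq t_0\cap t_1\,.
\]
By~(5), applied at the position $(k(\gl),t)$, the condition $u\cup\bar s\cup k\bar s$ is small as well. By~(4), it follows that $u\cup\bar s\cup kr$ is small. Since $\nm{u\cup\bar s}\subseteq\nm{r}=\nm{kr}$, the induction hypothesis shows that $u\cup\bar s$ is small.

Now both $u\cup s$ and $u\cup\bar s$ are small, so $u\cup r$ is small by~(4). A second use of the induction hypothesis shows that~$u$ is small.
\end{proof}

\begin{lemma}\label{L:Compare}
If~$v$ is small, $u$ is admissible, and $\nm{u}\subseteq\nm{v}$, then~$u$ is small.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Rules}(2), we may assume that each level of~$v$ is below each level of~$u$. Then $u\cup v$ is admissible, and it is small by Lemma~\ref{L:Rules}(3). Let~$\gl$ be a level of~$v$ and let~$s$ be the part of~$v$ at that level. The condition $u\cup v^{>\gl}$ is admissible, and $\nm{u\cup v^{>\gl}}\subseteq\nm{v}\subseteq\nm{s}$. So Lemma~\ref{L:Delete} allows us to delete the levels of~$v$ one at a time, starting from the lowest.
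\end{proof}

\begin{proposition}\label{P:Ideals}
There is an ideal~$J$ of~$D$ such that $I=\setm{g\in G}{\nu(g)\in J}$.
\end{proposition}

\begin{proof}
Let~$J$ be the set of all $a\in D$ such that every admissible~$u$ with $\nm{u}\subseteq a$ is small. It is a lower subset of~$D$. It contains~$\es$, because $\nm{u}=\es$ implies $[u]=\es$. Let $a_0,a_1\in J$, and let~$u$ be admissible with $\nm{u}\subseteq a_0\cup a_1$. Choose~$\gl$ below the levels of~$u$, and let~$v_i$ extend~$u$ by the value~$i$ at the position $(\gl,(a_0,a_1))$. Then~$v_i$ is admissible and $\nm{v_i}\subseteq a_i$, so~$v_i$ is small, for $i\in\set{0,1}$. By Lemma~\ref{L:Rules}(4), $u$ is small. Hence~$J$ is an ideal. By Lemma~\ref{L:Compare}, it contains~$\nm{v}$ for every small~$v$.

It remains to show that $g\in I$ iff $\nu(g)\in J$. By Lemma~\ref{L:Norm}, we may assume that $g\geq1$.

Suppose that $g\in I$, and write $E(g)=[u_1]\cup\dots\cup[u_n]$ with each~$u_i$ admissible. Choose $h\in H(u_1)\cap\dots\cap H(u_n)$ whose level is below the levels of all the values of~$g$ other than~$1$. Then $1\leq h_{u_i}\leq g$, so each~$u_i$ is small by Lemma~\ref{L:Rules}(1). Hence $\nu(g)=\nm{u_1}\cup\dots\cup\nm{u_n}\in J$.

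Suppose that $\nu(g)\in J$. Let $\delta\neq1$ be a value of~$g$, and put $\gl=\lev\delta$. By Lemma~\ref{L:Triang}, the set $\setm{e}{g(e)\in\delta L_\gl^-}$ is a finite union of sets~$[u]$, with~$u$ admissible and above~$\gl$. Each such~$[u]$ is contained in~$E(g)$, so $\nm{u}\subseteq\nu(g)$ and~$u$ is small. Choose $h\in H(u)$ with $\lev h>\gl$. Then $h_u\in I$, and $g\leq h_u$ on~$[u]$. As~$\delta$ and~$u$ vary, we obtain finitely many elements of $I\cap G^+$ whose join lies above~$g$. Therefore $g\in I$.
\end{proof}

\section{Representing bounded distributive lattices}\label{S:Repr}

We can now prove Theorem~\ref{T:A}, with a bound on the size of the group.

\begin{theorem}\label{T:Repr}
For every bounded distributive lattice~$D$, there is a normal-valued $\ell$-group~$G$, of cardinality at most $|D|+\aleph_0$, such that $\Idc G\cong D$.
\end{theorem}

\begin{proof}
Represent~$D$ as a lattice of subsets of the set~$X$ of its prime ideals, and let~$G$ be the $\ell$-group of Section~\ref{S:Triang}. It has at most $|D|+\aleph_0$ generators, and it is normal-valued by Lemma~\ref{L:NV}.

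Let $g,k\in G$. If $g\in\seq{k}$, then $\nu(g)\subseteq\nu(k)$ by Lemma~\ref{L:Norm}. Conversely, if $\nu(g)\subseteq\nu(k)$, then $g\in\seq{k}$ by Proposition~\ref{P:Ideals}, applied to $I=\seq{k}$. Since~$\nu$ is onto, the assignment $\seq{g}\mapsto\nu(g)$ is an isomorphism from~$\Idc G$ onto~$D$.
\end{proof}

\begin{corollary}
The Zariski spectrum and the real spectrum of any commutative unital ring are homeomorphic to spectra of normal-valued $\ell$-groups.
\end{corollary}

The same holds for the spectral spaces constructed in~\cite{DM} and~\cite{Ceva}, which are not spectra of Abelian $\ell$-groups.

Theorem~\ref{T:Repr} is the counterpart, for $\ell$-groups and bounded lattices, of theorems of Schmidt~\cite{Schmidt} on congruences of lattices and of R\r{u}\v{z}i\v{c}ka~\cite{Ruz} on ideals of locally matricial algebras. In its statement, ``normal-valued'' cannot be improved to ``representable'', since the spectrum of a representable $\ell$-group is completely normal (see~\cite{Ceva}).

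\section{Non-representability in size $\aleph_1$}\label{S:Aleph1}

The obstruction behind Theorem~\ref{T:B} is that a point of a chain has only two sides. Given positive elements $x_0,x_1,x_2,x_3$ of an $\ell$-group and $i\in\set{1,2,3}$, consider the following statement.
\begin{itemize}
\item[$(R_i)$] There are elements $h_1,\dots,h_n$ such that $x_0\leq(h_1^{-1}x_ih_1)\cdots(h_n^{-1}x_ih_n)$ and
\[
x_j\wedge x_i=x_j\wedge|h_1|=\dots=x_j\wedge|h_n|=1\,,\qquad\text{for all }j\in\set{1,2,3}\setminus\set{i}\,.
\]
\end{itemize}

\begin{lemma}\label{L:Three}
If $(R_1)$, $(R_2)$, and $(R_3)$ all hold, then $x_0=1$.
\end{lemma}

\begin{proof}
By~(F1), we may work in some~$\Aut\Omega$. Suppose that~$x_0$ moves a point~$\xi$. For each~$i$, one of the conjugates of~$x_i$ occurring in~$(R_i)$ moves~$\xi$; let it be $k_i^{-1}x_ik_i$. Then~$x_i$ moves $\xi_i=k_i(\xi)$. Since $x_i\wedge x_j=1$ for distinct $i,j\in\set{1,2,3}$, the points $\xi_1,\xi_2,\xi_3$ are distinct. Hence there are distinct~$i$ and~$j$ such that $\xi\leq\xi_i<\xi_j$ or $\xi_j<\xi_i\leq\xi$.

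In the first case $k_j(\xi_i)\geq k_j(\xi)=\xi_j>\xi_i$, and in the second $k_j(\xi_i)\leq\xi_j<\xi_i$. In both cases~$|k_j|$ moves~$\xi_i$ upwards, and so does~$x_i$. This contradicts $x_i\wedge|k_j|=1$.
\end{proof}

We shall build a semilattice that forces each~$(R_i)$ in a different quotient, and then find one quotient in which the three hold together. The construction is an explicit form of a \emph{condensate} in the sense of Gillibert and Wehrung~\cite{Larder}, although we need none of their general theory.

For a set~$A$, let~$A^{\leq2}$ be the set of all sequences of elements of~$A$ of length at most two. We write~$|s|$ for the length of~$s$. For a finite $F\subseteq A$, let~$N(s,F)$ consist of~$s$ and of all its proper extensions whose first new term is outside~$F$. With these sets as basic neighborhoods of~$s$, the space~$A^{\leq2}$ is compact, Hausdorff, and zero-dimensional. For infinite~$A$, it is the one-point compactification of a disjoint union of one-point compactifications of discrete spaces. Put
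\[
Y=\go^{\leq2}\times\go_1^{\leq2}\,.
\]
For $y=(s,t)\in Y$, define a partition~$\theta_y$ of $\set{0,1,2,3}$ as follows:
\begin{itemize}
\item if $|s|+|t|\leq1$, all blocks are singletons;
\item if $|s|+|t|=2$, the only block that is not a singleton is~$\set{0,i}$, where $i=|t|+1$, and we say that~$y$ has \emph{type~$i$};
\item if $|s|+|t|\geq3$, there is a single block.
\end{itemize}
Any other point of a basic neighborhood of~$y$ has a larger total length. Hence~$\theta_y$ refines~$\theta_z$ for all~$z$ near~$y$.

For a map~$\tau$ from~$Y$ to the power set of $\set{0,1,2,3}$, let~$\tau^\#(y)$ be the union of the blocks of~$\theta_y$ that meet~$\tau(y)$. We define
\[
S=\setm{\tau^\#}{\tau\text{ is locally constant}}\,,
\]
ordered by pointwise inclusion.

\begin{lemma}
$S$ is a bounded distributive \jzs\ of cardinality~$\aleph_1$.
\end{lemma}

\begin{proof}
The set~$S$ is closed under pointwise unions and contains the constant maps~$\es$ and $\set{0,1,2,3}$. It has~$\aleph_1$ elements because~$Y$ has~$\aleph_1$ clopen subsets.

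Let $\tau,\rho_1,\rho_2$ be locally constant, with $\tau^\#\leq\rho_1^\#\vee\rho_2^\#$. Each $y\in Y$ has a clopen neighborhood~$V_y$ on which these three maps are constant, such that~$\theta_y$ refines~$\theta_z$ for all $z\in V_y$. The sets $A_{y,i}=\tau(y)\cap\rho_i^\#(y)$ then satisfy
\[
\tau(z)=A_{y,1}\cup A_{y,2}\quad\text{and}\quad A_{y,i}\subseteq\rho_i^\#(z)\,,\qquad\text{for all }z\in V_y\,.
\]
Partition~$Y$ into finitely many clopen sets, each contained in some~$V_y$, and let~$\tau_i$ take the value~$A_{y,i}$ on such a set. Then $\tau^\#=\tau_1^\#\vee\tau_2^\#$ and $\tau_i^\#\leq\rho_i^\#$.
\end{proof}

The following result completes the proof of Theorem~\ref{T:B}.

\begin{theorem}\label{T:Aleph1}
There is no $\ell$-group~$G$ with $\Idc G\cong S$.
\end{theorem}

\begin{proof}
Suppose otherwise, and let $\sigma_g\in S$ correspond to~$\seq{g}$. For $y\in Y$, the set $I_y=\setm{g\in G}{\sigma_g(y)=\es}$ is an $\ell$-ideal. The set where a member of~$S$ takes the value~$\es$ is open. So an equation between elements of~$G$ that holds modulo~$I_y$ also holds modulo~$I_z$, for all~$z$ near~$y$.

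For $m\in\set{0,1,2,3}$, choose $x_m\in G^+$ such that~$\sigma_{x_m}(y)$ is the block of~$m$ in~$\theta_y$, for every~$y$. These four elements generate~$G$ as an $\ell$-ideal, and none of them belongs to any~$I_y$.

\begin{claim}\label{Cl:Local}
If~$y$ has type~$i$, then $(R_i)$ holds in~$G/I_z$ for all~$z$ in some neighborhood~$U_y$ of~$y$.
\end{claim}

\begin{proof}[Proof of Claim]
Let~$N_m$ be the image of~$\seq{x_m}$ in~$G/I_y$. Choose a clopen neighborhood~$V$ of~$y$ on which~$0$ and~$i$ lie in the same block. Let $\sigma\in S$ take the value~$\es$ on~$V$ and the value $\set{0,1,2,3}$ elsewhere. Then $\sigma_{x_0}\leq\sigma_{x_i}\vee\sigma$, and so $N_0\subseteq N_i$. Thus $N_1,N_2,N_3$ generate~$G/I_y$.

If the image of~$g$ lies in~$N_m$, then~$\sigma_g(y)$ is contained in the block of~$m$. Since $1,2,3$ lie in distinct blocks of~$\theta_y$, the $\ell$-ideals $N_1,N_2,N_3$ have trivial pairwise intersections. By distributivity, $G/I_y=N_1\times N_2\times N_3$.

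By~(F3), the image of~$x_0$ lies below a product of conjugates of the image of~$x_i$. The other two factors centralize~$N_i$, so the conjugating elements may be taken in~$N_i$. This gives~$(R_i)$ in~$G/I_y$. Once the conjugating elements are lifted to~$G$, the statement becomes a finite set of equations modulo~$I_y$, and these persist near~$y$.
\end{proof}

\begin{claim}\label{Cl:Meet}
There are points $y_1,y_2,y_3$, of respective types $1,2,3$, such that $U_{y_1}\cap U_{y_2}\cap U_{y_3}\neq\es$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $U_y=N(s,F_y)\times N(t,F'_y)$ for $y=(s,t)$, where $F_y\subseteq\go$ and $F'_y\subseteq\go_1$ are finite. There are only countably many points of type~$1$, so we may choose $\alpha<\go_1$ outside all their sets~$F'_y$. Next choose $\beta<\go_1$ outside~$F'_y$ for all the countably many points $y=((l),(\alpha))$ with $l<\go$.

Put $y_3=(\es,(\alpha,\beta))$ and choose $m\in\go\setminus F_{y_3}$. Put $y_2=((m),(\alpha))$ and choose $n\in\go\setminus F_{y_2}$. Put $y_1=((m,n),\es)$. We have arranged that
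\[
\alpha\notin F'_{y_1}\,,\qquad n\notin F_{y_2}\,,\qquad\beta\notin F'_{y_2}\,,\qquad m\notin F_{y_3}\,.
\]
Hence the point $((m,n),(\alpha,\beta))$ lies in all three neighborhoods.
\end{proof}

Take a point~$z$ in the intersection given by Claim~\ref{Cl:Meet}. By Claim~\ref{Cl:Local}, the statements $(R_1)$, $(R_2)$, and $(R_3)$ all hold in~$G/I_z$. By Lemma~\ref{L:Three}, we get $x_0\in I_z$, a contradiction.
\end{proof}

Together with \cite[Thm.~6.3]{RTW}, this gives the exact bound.

\begin{corollary}
The least cardinality of a distributive \jzs\ that is not isomorphic to~$\Idc G$ for any $\ell$-group~$G$ is~$\aleph_1$.
\end{corollary}

\section{The $\ell$-spectrum of a free $\ell$-group}\label{S:Free}

We rely on the following theorem of Bludov and Glass~\cite{BG}: \emph{there is a finitely presented group, with unsolvable word problem, that admits a total order invariant on both sides}. Fix such a group
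\[
\Gamma=\seq{x_1,\dots,x_n\mid r_1,\dots,r_m}\,.
\]

In the $\ell$-spectrum of a free $\ell$-group, relations define closed sets, while strict inequalities define open sets. We shall use strict inequalities alone to force the relations~$r_j$ to hold at some \emph{specialization} of a given point. For a group word~$w$ in $x_1,\dots,x_n$, let~$\Sigma(w)$ be the following finite system in the unknowns $x_1,\dots,x_n,y,z,t$:
\begin{gather}
1<z<y<w\,,\qquad r_j^{\pm1}<z\quad(1\leq j\leq m)\,,\label{Eq:S1}\\
x_izx_i^{-1}<z^2\,,\qquad x_i^{-1}zx_i<z^2\quad(1\leq i\leq n)\,,\label{Eq:S2}\\
tzt^{-1}<z^2\,,\qquad y^3<tyt^{-1}\,.\label{Eq:S3}
\end{gather}

\begin{lemma}\label{L:Open}
The system~$\Sigma(w)$ has a solution in some o-group iff $w\neq1$ in~$\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $w\neq1$ in~$\Gamma$. Reversing the order of~$\Gamma$ if necessary, we may assume that $w>1$. Let $B=\QQ\rtimes\ZZ$, where the generator~$t$ of~$\ZZ$ acts as multiplication by~$4$, ordered lexicographically with~$\QQ$ convex. Let $y\in B$ be a positive element of~$\QQ$. Order $\Gamma\times B\times\ZZ$ lexicographically from the left, and let~$z$ be the positive generator of the last factor. Then~$z$ is central, each~$r_j$ equals~$1$, and $tyt^{-1}=y^4$. So we have a solution.

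Conversely, consider a solution in an o-group~$K$, and let~$C$ be the convex subgroup of~$K$ generated by~$z$. It contains each~$r_j$ by~\eqref{Eq:S1}, and it is normalized by each~$x_i$ by~\eqref{Eq:S2}. If $w=1$ in~$\Gamma$, it follows that $w\in C$, and so $y\leq z^k$ for some positive integer~$k$. By induction from~\eqref{Eq:S3}, for every positive integer~$N$,
\[
z^{3^N}<y^{3^N}\leq t^Nyt^{-N}\leq(t^Nzt^{-N})^k\leq z^{2^Nk}\,.
\]
Since $z>1$, this is impossible for large~$N$.
\end{proof}

To pass to two unknowns we use the wreath product technique of B.\,H. Neumann~\cite{Neumann}. We give the argument because we need words that do not depend on the group. Write $[a,b]=aba^{-1}b^{-1}$, and put
\[
v_i(a,b)=[b^{-2^i}ab^{2^i},\,b^{-1}ab]\,,\qquad\text{for }i\geq1\,.
\]

\begin{lemma}\label{L:Two}
Let $g_1,\dots,g_l$ be elements of an o-group~$K$. Then~$K$ embeds into an o-group with elements~$a$ and~$b$ such that $v_i(a,b)=g_i$ for $1\leq i\leq l$.
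\end{lemma}

\begin{proof}
The maps $f\colon\ZZ\to K$ whose support is bounded below form an o-group, in which~$f$ is positive if its first nontrivial value is. Let~$W(K)$ be the extension of this group by an infinite cyclic group whose generator~$s$ acts by $(sfs^{-1})(q)=f(q-1)$. Order it lexicographically, the exponent of~$s$ coming first. We identify~$K$ with the group of maps supported by~$\set{0}$.

Put $f_0=s$. For $1\leq i\leq l$, let $f_i\in W(K)$ be the map with value~$g_i$ on the nonnegative integers and~$1$ elsewhere. Then $[f_i,f_0]=g_i$.

In~$W(W(K))$, let~$b$ be the new cyclic generator, and let~$a$ be the map with $a(2^i)=f_i$ for $0\leq i\leq l$ and value~$1$ elsewhere. The conjugate $a_i=b^{-2^i}ab^{2^i}$ is the map $q\mapsto a(q+2^i)$. Let $i\geq1$, and let~$q$ lie in the supports of both~$a_i$ and~$a_0$. Then $q=2^c-2^i=2^d-1$ for some $c,d\geq0$, that is, $2^c+1=2^d+2^i$. The right side is at least~$3$, so $c\geq1$. By parity, $d=0$, and so $q=0$. Therefore $v_i(a,b)=[a_i,a_0]=[f_i,f_0]=g_i$.
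\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:C}}]
Given~$w$, substitute $v_1(a,b),\dots,v_{n+3}(a,b)$ for the unknowns of~$\Sigma(w)$, and write the resulting system as $q_1>1,\dots,q_p>1$, where the~$q_i$ are group words in~$a$ and~$b$. By Lemmas~\ref{L:Open} and~\ref{L:Two}, it has a solution in some o-group iff $w\neq1$ in~$\Gamma$.

Regard~$a$ and~$b$ as the free generators of~$F$, and put
\[
g=(q_1\wedge\dots\wedge q_p)\vee1\in F\,.
\]
Some prime $\ell$-ideal omits~$g$ iff some homomorphism from~$F$ to an o-group sends every~$q_i$ above~$1$, that is, iff $w\neq1$ in~$\Gamma$. Since~$g$ is computable from~$w$, the first assertion follows. The second is a restatement, because the free representable $\ell$-group is the quotient of~$F$ by the intersection of its prime $\ell$-ideals.
\end{proof}

\begin{corollary}
The set of $\ell$-group identities in two variables that hold in all o-groups is undecidable. Moreover, no algorithm decides whether a finite subset of the free group of rank two lies in the positive cone of some total order invariant on both sides.
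\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{T:C}. For the second, let~$\Phi$ be the free group on~$a$ and~$b$, and fix one invariant total order on it. If a homomorphism $\psi\colon\Phi\to K$ to an o-group makes every~$q_i$ positive, then so does the order induced on~$\Phi$ by the embedding $q\mapsto(\psi(q),q)$ into the lexicographic product $K\times\Phi$. Thus some invariant total order of~$\Phi$ makes $q_1,\dots,q_p$ positive iff $w\neq1$ in~$\Gamma$.
\end{proof}

\section{Discussion}\label{S:Discussion}

\subsection{Comparison with the Abelian case}
Our results do not describe the spectra of Abelian $\ell$-groups beyond weight~$\aleph_1$. They show that every obstruction to realizing a spectral space by an Abelian $\ell$-group disappears for normal-valued $\ell$-groups. In particular, the bounded lattices of the form~$\Idc G$, for arbitrary~$G$, form a variety. For Abelian~$G$ they are closed neither under products nor under homomorphic images \cite[\S~10]{MV1}. The obstruction of Theorem~\ref{T:B} is of another kind: it occurs only when the intersection of two compact open sets may fail to be compact.

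\subsection{Open problems}
The top element of~$D$ enters our proof through the constant maps~$k_\es$ in~\eqref{Eq:Conj}. If~$D$ has no top, we may adjoin one and apply Theorem~\ref{T:Repr}. The spectrum of~$D$ is then an open subspace of the spectrum of an $\ell$-group. However, the corresponding $\ell$-ideal may have $\ell$-ideals of its own that are not normal in the whole group, so the following question remains.

\begin{problem}
Is every distributive lattice with zero isomorphic to~$\Idc G$ for some $\ell$-group~$G$?
\end{problem}

The $\ell$-groups of Theorem~\ref{T:Repr} are generated by one element as $\ell$-ideals. Unless they are trivial, they have no strong order-unit, since every element has finite range in~$L$.

\begin{problem}
Is every spectral space the spectrum of an $\ell$-group with a strong order-unit?
\end{problem}

\end{document}
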